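# Concept interpolation for RIQ: a counterexample and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyon and Karge state that the description logic RIQ has concept interpolation and concept-based Beth definability, with interpolants computable in time exponential in the size of a sequent proof. We show that both properties fail, already with a single role inclusion. We then prove the corrected theorem, including the time bound. Over a given RBox, the original statement holds exactly when no simple role has a strict subrole. It holds over every RBox if interpolants may count along intersections and differences of simple roles.

## 1. Statement and background

### Definitions

A *role* is a role name or its inverse. An *RBox* $\mathcal R$ is a finite set of inclusions $r_1\circ\dots\circ r_m\sqsubseteq r$. We do not assume that it is regular. Write $w\sqsubseteq^* r$ if the word $w$ arises from $r$ by repeatedly replacing the right side of an inclusion, or of its inverse, by the left side.

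A role $s$ is *simple* if every $w\sqsubseteq^* s$ is a single role. A role $r$ is a *strict subrole* of $s$ if $r\sqsubseteq^* s$ and $s\not\sqsubseteq^* r$.

RIQ concepts are built from $\top$ and concept names using $\neg$, $\sqcap$, $\exists r.F$ and ${\geq}k\,s.F$, with $s$ simple and $k\ge1$. The other constructors are abbreviations; in particular, ${\geq}0\,s.F$ is read as $\top$. An *ontology* consists of an RBox and finitely many axioms $\top\sqsubseteq G$. We call these concepts $G$ its *TBox concepts*. "Name" on its own means concept name.

Let $\mathcal O=\mathcal O_1\cup\mathcal O_2$ and $\mathcal O\models C\sqsubseteq D$. A *concept interpolant* is a concept $I$ such that $\mathcal O\models C\sqsubseteq I$, $\mathcal O\models I\sqsubseteq D$, and every name in $I$ occurs both in $(\mathcal O_1,C)$ and in $(\mathcal O_2,D)$. All roles may be used in $I$.

The *concept-based Beth property* (CBP) says the following. If, in models of $\mathcal O$, the extension of $C$ is determined by the domain, the roles and a set $\Theta$ of names, then $C$ is equivalent under $\mathcal O$ to a concept whose names lie in $\Theta$.

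### Previous work

Ten Cate, Conradie, Marx and Venema [3] proved the CBP for ALC and several extensions. Ten Cate, Franconi and Seylan [4] classified the extensions of ALC by transitivity, inverses, role hierarchies and functionality. Without counting, Lyon proved constructive interpolation for grammar logics with converse [7, 8]. Interpolation is known to fail under role inclusions when the *roles* of the interpolant are restricted as well [1].

The strongest claim I know is the main result of Lyon and Karge [9, Theorem 3 and Corollary 2]:

> If $\mathcal O\models C\sqsubseteq D$ in RIQ, then there is a RIQ concept interpolant. It is computable in exponential time from a proof $\pi$ in their sequent calculus. Hence RIQ has the CBP.

I know of no other proof of this claim, and of no earlier correction.

### Results

**The claim is false, so it cannot be proved as stated.**

**Theorem 1.** If some simple role has a strict subrole in $\mathcal R$, then concept interpolation and the CBP both fail for RIQ ontologies with RBox $\mathcal R$. In particular, they fail for the regular RBox $\{r\sqsubseteq s\}$.

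Let RIQb extend RIQ by allowing number restrictions on expressions
$$(r_1\cap\dots\cap r_j)\setminus(r_{j+1}\cup\dots\cup r_m),\qquad 1\le j\le m,$$
where all $r_i$ are simple. These are safe Boolean role expressions in the sense of [10].

Call a role *counted* if it or its inverse is the role of a number restriction in $\mathcal O$, $C$ or $D$. Let $\|\pi\|$ be the proof size used in [9]: the total size of all sequents in $\pi$, with numbers in unary.

**Theorem 2.** Let $\mathcal O=\mathcal O_1\cup\mathcal O_2$ and $\mathcal O\models C\sqsubseteq D$ in RIQ.

1. There is a concept interpolant $I$ in RIQb.
2. Given a proof $\pi$ of the inclusion in the calculus of [9], $I$ can be computed in time $2^{\mathrm{poly}(\|\pi\|)}$, after polynomial-time preprocessing of the input.
3. If no counted role has a strict subrole, then $I$ can be taken in RIQ, within the same time bound.

**Corollary 3.** For an RBox $\mathcal R$, the following are equivalent:

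- RIQ has concept interpolation over $\mathcal R$;
- RIQ has the CBP over $\mathcal R$;
- no simple role has a strict subrole in $\mathcal R$.

Over every RBox, implicitly definable RIQ concepts have explicit definitions in RIQb.

The proof of Theorem 2 removes the ontology (§3), separates two concepts by one induction (§4), and writes the separating set as a concept (§5). It uses no result of [9]. It needs no completeness theorem for the calculus, no admissibility or invertibility lemmas, and no interpolation calculus. The only external result is first-order compactness.

The first step follows the idea of Kracht's reduction functions [6]. The second adapts interpolation by type elimination [2, 5] to counting with inverse roles.

## 2. The counterexample

*Proof of Theorem 1.* Let $r$ be a strict subrole of the simple role $s$. Put
$$C=A\sqcap\forall s.({\leq}1\,s^-.A\ \sqcap\ \exists r^-.A),$$
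$$D=(\exists s.B_0\to\exists r.B_0)\sqcap(\exists s.B_1\to\exists r.B_1).$$
Call an element *full* if all its $s$-successors are $r$-successors. In every model of $\mathcal R$,
$$a\in C\ \Longrightarrow\ a\text{ is full}\ \Longrightarrow\ a\in D.\tag{1}$$
The second implication is clear. For the first, let $b$ be an $s$-successor of $a\in C$. Then $b$ has an $r$-predecessor $a'\in A$. Both $a$ and $a'$ are $s$-predecessors of $b$ in $A$, so $a'=a$.

Thus $\mathcal R\models C\sqsubseteq D$, and $C$ and $D$ have no name in common.

Define an interpretation $M$ on $\mathbb N$. Call a role $q$ *low* if $q\sqsubseteq^* r$ or $q\sqsubseteq^* r^-$. Interpret all low roles by the symmetric relation
$$\{(i,j): ij=0\ \text{ or }\ i\equiv j \pmod 2\},$$
and all other roles by $\mathbb N^2$. Low roles are simple, so an inclusion with a low right side has a single low role on the left. Hence $M\models\mathcal R$. The role $s$ is not low, since $s\sqsubseteq^* r^-$ would give $s\sqsubseteq^* r^-\sqsubseteq^* s^-\sqsubseteq^* r$.

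Let $A^M=\{0\}$, and let $B_p^M$ be the set of positive integers of parity $p$. Then $0\in C^M$. No $i>0$ lies in $D^M$, because it has no $r$-successor among the positive integers of the other parity. By (1),
$$C^M=D^M=\{0\}.$$

Every element of $M$ has infinitely many successors along every role. By induction, every concept without names therefore denotes $\emptyset$ or $\mathbb N$ in $M$. So $C\sqsubseteq D$ has no interpolant.

For the CBP, let $\mathcal O=\mathcal R\cup\{\top\sqsubseteq\neg D\sqcup C\}$. By (1), in every model of $\mathcal O$ the concept $C$ denotes the set of full elements. So $C$ is determined by the domain and the roles. But $M\models\mathcal O$, and no concept without names denotes $\{0\}$ in $M$. ∎

The empty shared signature is inessential: further shared names can be interpreted as $\emptyset$ in $M$.

**Where the argument of [9] fails.** Lemma 7(1) of [9] is false for the interpolation rule for $\geq$, one of the cases omitted there as similar. Some premises of that rule assume an equality, and the left partition cannot discharge it.

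Concretely, take role atoms $r(u,v),r(u,w)$. Put $u:A$ on the left, and put $v\neq w$ and $u:{\geq}2\,r.\top$ on the right. The premise that assumes $v=w$ contributes $(v\ne w\vdash\ )$ to the interpolant. The lemma then asserts that the invalid sequent $r(u,v),r(u,w),v\neq w\vdash u:A$ is provable.

## 3. Removing the ontology

Fix the data of Theorem 2, and put $C_1=C$ and $C_2=\neg D$. A concept is *on side $i$* if all its names occur in $(\mathcal O_i,C_i)$. In the graphs below we use only the roles occurring in $C$, $D$ and the TBox concepts, and their inverses.

### Labelled graphs

Let $\mathcal H$ be the set of inclusions $r\sqsubseteq s$ between these roles such that $s$ is counted and $r\sqsubseteq^* s$. The connected components of $\mathcal H$ are called *blocks*. A block that contains a counted role consists of simple roles. Every other block is a singleton. A *label* is a nonempty subset of a block that is closed upwards under $\mathcal H$.

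A *graph* has nodes, a set of nodes for each name, and labelled directed edges, possibly parallel. Each edge $x$ has a reverse $x^-$, with the opposite direction and the inverse label, and $x^{--}=x$. Write $\mathrm{Out}(b)$ for the set of edges leaving $b$. A *tree* is a graph whose pairs $\{x,x^-\}$ form an undirected tree.

*Graph concepts* are built from $\top$ and names using $\neg$, $\sqcap$ and ${\geq}k\,S.F$, where $S$ is a set of labels. The last holds at $b$ if at least $k$ edges in $\mathrm{Out}(b)$ have their label in $S$ and their target in $F$. Write $\Box F$ for "all outgoing edges end in $F$". We read a RIQ concept as a graph concept by replacing each role with the set of labels containing it.

We use two translations.

* **From a model of $\mathcal O$ to a graph.** For each pair $(a,b)$ and each block, let $\rho$ be the set of roles of that block holding of $(a,b)$. If $\rho\ne\emptyset$, draw edges from $a$ to $b$ with label $\rho$. Draw one edge if the block contains a counted role, and countably infinitely many otherwise.
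* **From a tree to an interpretation.** Let $r$ hold of $(a,b)$ if there is an edge from $a$ to $b$ whose label contains $r$. This interpretation satisfies $\mathcal H$.

Both translations preserve the meaning of RIQ concepts whose number restrictions use only counted roles.

A graph concept is *valid* if it holds everywhere in the graph of every model of $\mathcal O$. In measuring size, a set $S$ counts as one symbol, and numbers are unary.

**Lemma 4.** There are graph concepts $E_1,E_2$, with $E_i$ on side $i$, such that each $C_i\to E_i$ is valid and no node of a tree satisfies $E_1\sqcap E_2$. Given $\pi$, they can be found in polynomial time, with size polynomial in $\|\pi\|$.

*Proof.* We take
$$E_i=C_i\sqcap V_i\sqcap\Box V_i\sqcap\dots\sqcap\Box^dV_i,$$
where $V_i$ is a finite conjunction of valid concepts on side $i$, called *axioms*. Then $C_i\to E_i$ is valid. It remains to choose $d$ and the axioms.

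**Existence.** As candidate axioms, take the TBox concepts and all concepts
$$\exists r_1\dots\exists r_m.F\to\exists r.F,$$
where $\exists r.F$ is a subconcept of the input and $r_1\dots r_m\sqsubseteq^* r$. Each is valid and lies on one of the sides.

Suppose no finite choice works. Graphs are two-sorted first-order structures. By compactness, some node of some graph satisfies $C_1\sqcap C_2$ and $\Box^jV$ for every $j$ and every candidate $V$.

Unravel the graph at this node, using the edge paths in which no edge is followed by its reverse. The edges leaving a path correspond bijectively to the edges leaving its endpoint, so graph concepts are preserved. We obtain a tree with $C_1\sqcap C_2$ at the root and all candidates true everywhere.

View the tree as an interpretation. Enlarge every role $r$ to the set of pairs joined by a walk spelling some $w\sqsubseteq^* r$. The result satisfies the RBox. Counted roles do not change, because they are simple and $\mathcal H$ holds. By induction, no subconcept of the input changes its extension; the candidate axioms handle the case $\exists r.F$. This contradicts $\mathcal O\models C\sqsubseteq D$.

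**Computation from $\pi$.** We recall the calculus of [9]. In a sequent $\Gamma\vdash\Delta$, the set $\Gamma$ consists of atoms $r(u,v)$, $u=v$ and $u\ne v$, and $\Delta$ consists of assertions $u:F$. The end sequent has $\Gamma=\emptyset$ and asserts, at one variable, $\neg C\sqcup D$ and the negated TBox concepts.

The *class graph* of $\Gamma$ has the equality classes of variables as vertices, and the role atoms and their inverses as edges. Say that $v$ is *$r$-reachable* from $u$ if some walk from $[u]$ to $[v]$ spells a word $w\sqsubseteq^* r$.

An initial sequent contains both $u:A$ and $u:\neg A$, or an inequality within one class. Read upwards, the rules are as follows.

* The usual rules decompose $\sqcup$ and $\sqcap$. Literals may be copied within a class.
* For $u:\forall r.F$, add a fresh $r$-successor $v$ with $v:F$. For $u:{\leq}k\,s.F$, add $k+1$ fresh, pairwise unequal $s$-successors $v_j$ with $v_j:\neg F$. Fresh variables also receive the negated TBox concepts.
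* For $u:\exists r.F$, add $v:F$ for some $r$-reachable $v$.
* For $u:{\geq}k\,s.F$, choose $s$-reachable $v_1,\dots,v_k$. There is a premise adding $v_j:F$ for each $j$, and a premise adding $v_i=v_j$ for each $i<j$.

Every class graph in $\pi$ is a tree, up to parallel edges. Indeed, since $s$ is simple, a rule can only add leaves or identify two neighbours of one vertex.

Take $d=\|\pi\|$. As axioms take the TBox concepts, and one further concept for each use of the $\exists$-rule. If that use has data $u,v,r,F$, root its class graph at $[u]$. For each class $c$, let $Q_c$ be the conjunction of:

* $F$, if $c=[v]$;
* ${\geq}1\,S_{cc'}.Q_{c'}$ for each child $c'$ of $c$, where $S_{cc'}$ is the set of labels containing all roles that lead from $c$ to $c'$.

The axiom is $Q_{[u]}\to\exists r.F$. It is valid, because a match of $Q_{[u]}$ contains a walk that spells some $w\sqsubseteq^* r$ and ends in $F$. It lies on the side from which $\exists r.F$ descends. The total size is polynomial in $\|\pi\|$.

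Suppose a node $a$ of a tree satisfies $E_1\sqcap E_2$. We climb through $\pi$, keeping an assignment of variables to nodes that makes $\Gamma$ true and every member of $\Delta$ false. Start by assigning $a$ to the variable of the end sequent. Assigned nodes stay within distance $d$ of $a$, so they satisfy the axioms.

* For the first two groups of rules, the semantics supplies a suitable premise and values for the fresh variables.
* For the $\exists$-rule, if $F$ held at $v$, then $Q_{[u]}$ would hold at $u$, since adjacent tree nodes are joined by just one edge. The axiom would make $u:\exists r.F$ true. So $v:F$ is false.
* For the $\geq$-rule, all $v_j$ denote $s$-successors of $u$, by $\mathcal H$. Since $u:{\geq}k\,s.F$ is false, two of them coincide or one lies outside $F$.

We reach an initial sequent, which admits no such assignment. This is a contradiction. ∎

## 4. Separating the two concepts

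Let $n$ bound the sizes of $E_1,E_2$ and the number of roles. Call a name *shared* if it occurs in both $E_1$ and $E_2$.

### Types and stars

A *type* of side $i$ is a set of subconcepts of $E_i$ that respects $\top$, $\neg$ and $\sqcap$. An *arc* of side $i$ is a triple $e=(t,\rho,t')$ of two such types and a label. Its reverse is $e^-=(t',\rho^-,t)$. It *counts for* ${\geq}k\,S.F$ if $\rho\in S$ and $F\in t'$.

A *star at $t$* is a finite list of arcs starting at $t$ such that each subconcept ${\geq}k\,S.F$ of $E_i$ belongs to $t$ exactly when at least $k$ entries count for it. An arc starting at $t$ is *free* if it counts for no such subconcept outside $t$. Appending free arcs to a star gives a star.

In a graph, on each side, every node has a true type and every edge has a true arc. Fix a side and a node $b$. For each subconcept ${\geq}k\,S.F$, select $k$ edges in $\mathrm{Out}(b)$ that count for it, or all of them if there are fewer. This gives a set $W(b)$ of at most $n$ edges. Their true arcs form a star, and all other edges in $\mathrm{Out}(b)$ have free true arcs.

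### Compatibility

For arcs $e,e'$ of opposite sides, we define a symmetric relation $e\sim_k e'$. It says that the two arcs can be continued together for $k$ levels.

Let $e\sim_0e'$ if their labels agree. Let $e\sim_{k+1}e'$ if their labels agree, their end types contain the same shared names, and there are stars
$$(e^-,f_1,\dots,f_l)\quad\text{and}\quad(e'^-,f'_1,\dots,f'_l)$$
with $l\le 2n$ and $f_j\sim_kf'_j$ for all $j$.

### The separating sets

In any graph, we define a set of edges $[e]_k$ for each arc $e$. Let $[e]_0$ be the set of edges with the label of $e$.

Given the sets of level $k$, put
$$\mathrm{Bad}_k(t)=\bigcup\{[g]_k : g\text{ is on the side opposite to }t,\text{ and }g\not\sim_k f\text{ for every free arc }f\text{ starting at }t\}.$$
For $X\subseteq\mathrm{Out}(b)$ and $l\le n$, say that $(b,X)$ *$k$-realises* $(t;f_1,\dots,f_l)$ if:

* the shared names true at $b$ are exactly those in $t$;
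* $X$ contains distinct edges $z_j\in[f_j]_k$ for $1\le j\le l$, called *witnesses*;
* no other edge of $X$ lies in $\mathrm{Bad}_k(t)$.

An edge $x$ with target $b$ belongs to $[e]_{k+1}$ if it has the label of $e$ and $(b,\mathrm{Out}(b)\setminus\{x^-\})$ $k$-realises $(t;\bar f)$ for some star $(e^-,\bar f)$ at the end type $t$ of $e$.

Finally, let $I_i$ be the set of nodes $b$ such that $(b,\mathrm{Out}(b))$ $n$-realises $(t;\bar f)$ for some side-$i$ type $t\ni E_i$ and some star $\bar f$ at $t$.

**Lemma 5.** In every graph, $E_1\subseteq I_1$, $E_2\subseteq I_2$ and $I_1\cap I_2=\emptyset$.

*Proof.* We first prove two claims by induction on $k$. Both are immediate for $k=0$.

**(a)** *If $e,e'$ are on opposite sides and $[e]_k\cap[e']_k\neq\emptyset$, then $e\sim_ke'$.*

Assume this for $k$. Suppose that $(b,X)$ $k$-realises both $(t;\bar f)$ and $(t';\bar f')$, on opposite sides. Then $t$ and $t'$ contain the same shared names.

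An edge that is a witness for both lists pairs two arcs related by $\sim_k$. An edge that is a witness only for $\bar f$, say for $f_j$, lies in $[f_j]_k$ and outside $\mathrm{Bad}_k(t')$. So $f_j$ is related by $\sim_k$ to some free arc starting at $t'$. The same holds with the sides exchanged.

Thus, after appending free arcs and reordering, the two lists have equal length at most $2n$ and are related entrywise by $\sim_k$. Taking $X=\mathrm{Out}(b)\setminus\{x^-\}$ gives (a) for $k+1$.

**(b)** *An edge with true arc $e$ lies in $[e]_k$.*

Assume this for $k$, and let $t$ be the true type of $b$. An edge $z\in\mathrm{Out}(b)\setminus W(b)$ has a free true arc $f$, and $z\in[f]_k$. By (a), every opposite arc $g$ with $z\in[g]_k$ satisfies $g\sim_kf$. So $z\notin\mathrm{Bad}_k(t)$.

Hence, for every $X\subseteq\mathrm{Out}(b)$, the pair $(b,X)$ $k$-realises $t$ with the true arcs of $W(b)\cap X$. Take $X=\mathrm{Out}(b)\setminus\{x^-\}$. The true arcs of $W(b)\cup\{x^-\}$ form a star, which gives (b) for $k+1$.

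Now take $k=n$ and $X=\mathrm{Out}(b)$. The argument for (b) gives $E_i\subseteq I_i$.

If $b\in I_1\cap I_2$, the argument for (a) gives types $t_1\ni E_1$ and $t_2\ni E_2$ with the same shared names, and stars at them related entrywise by $\sim_n$. Build a tree whose root carries $(t_1,t_2)$ and has one child for each pair of related entries. Continue below each child with the stars supplied by the definition of $\sim_n$, then of $\sim_{n-1}$, and so on.

Every node of depth at most $n$ carries two types that agree on shared names. Its outgoing edges, including the edge to its parent, form a star on each side. Make a name true at a node if it belongs to either of its types.

By induction on a subconcept $F$ of $E_i$, of role depth $h$, at nodes of depth at most $n-h$ the concept $F$ holds exactly when it belongs to the side-$i$ type. The counting case is the definition of a star. So the root satisfies $E_1\sqcap E_2$, contrary to Lemma 4. ∎

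## 5. Writing the separating set as a concept

A *shared concept* is a graph concept that uses only shared names and only restrictions ${\geq}k\,\rho.F$ with a single label $\rho$.

**Lemma 6.** A shared concept that defines $I_1$ in every graph can be computed in time $2^{\mathrm{poly}(n)}$.

*Proof.* For shared concepts $F,G$, the *box* $\langle F,\rho,G\rangle$ is the set of edges with source in $F$, label $\rho$ and target in $G$. Finite unions of boxes are closed under Boolean operations and reversal.

For finite unions of boxes $Z_1,\dots,Z_l$, let $\mathrm{Dist}(Z_1,\dots,Z_l)$ say that there are distinct outgoing edges $z_j\in Z_j$. This is expressible by a shared concept, as follows. For each $j$, choose a box $\langle F_j,\rho_j,G_j\rangle$ of $Z_j$. Then choose conjunctions $P_j=\pm G_1\sqcap\dots\sqcap\pm G_l$, with $G_j$ positive in $P_j$. Take the disjunction, over all these choices, of
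$$\mathop{\sqcap}_{j}\ (F_j\sqcap{\geq}c_j\,\rho_j.P_j),\qquad c_j=|\{i:(\rho_i,P_i)=(\rho_j,P_j)\}|.$$
This is correct because different pairs of a label and a sign pattern describe disjoint sets of edges.

**Definability.** We show by induction that each $[e]_k$ is a finite union of boxes. This is clear for $k=0$.

Fix $(t;f_1,\dots,f_l)$ and put $Y=\mathrm{Bad}_k(t)$. For $J\subseteq\{1,\dots,l\}$, let $Z_j=[f_j]_k\cap Y$ if $j\in J$, and $Z_j=[f_j]_k$ otherwise. Think of $J$ as indexing the witnesses that lie in $Y$. Then $(b,X)$ $k$-realises $(t;\bar f)$ exactly when $b$ has the right shared names and, for some $J$:

* (α) $X$ contains distinct edges $z_j\in Z_j$;
* (β) $X$ contains at most $|J|$ edges of $Y$.

For $X=\mathrm{Out}(b)$, these conditions are $\mathrm{Dist}(Z_1,\dots,Z_l)$ and $\neg\mathrm{Dist}(Y,\dots,Y)$, with $|J|+1$ copies of $Y$. At $k=n$ this defines $I_1$.

For the induction step, take $X=\mathrm{Out}(b)\setminus\{y\}$, where $y=x^-$ leaves $b$. Condition (β) says that at most $|J|$ edges of $Y$ leave $b$, or that $y\in Y$ and at most $|J|+1$ do. As a condition on $y$, this is a union of boxes.

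For (α), write $Z_K=\bigcap_{j\in K}Z_j$, where $Z_\emptyset$ is the set of all edges. Then
$$(\alpha)\iff b\in\mathrm{Dist}(Z_K,Z_1,\dots,Z_l),\quad\text{where }K=\{j:y\in Z_j\}.\tag{2}$$
From left to right, use $y$ as the extra edge. Conversely, let $z_0,z_1,\dots,z_l$ witness the right side. If $y=z_j$ for some $j\ge1$, then $j\in K$, so we may replace $z_j$ by $z_0$.

Thus $[e]_{k+1}$ is a Boolean combination of boxes, which completes the induction.

**The time bound.** Complementing unions of boxes is expensive, so we rewrite (2) without it.

First, there are sets $\mathcal F_k$ of shared concepts such that membership of an edge in each $[e]_k$ depends only on its label and on which members of $\mathcal F_k$ hold at its two ends. Take $\mathcal F_0=\emptyset$. To obtain $\mathcal F_{k+1}$, add to $\mathcal F_k$ the shared names and all the Dist concepts used for (β) and in (2). There are $2^{O(n)}$ arcs and $2^{O(n^2)}$ choices of $(t,\bar f,J,K)$. So $|\mathcal F_k|\le 2^{O(n^2)}$ for $k\le n$.

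We claim that $y$ satisfies (α) exactly when it lies in one of the boxes
$$\langle\,\mathrm{Dist}(Z_K,Z'_1,\dots,Z'_l),\ \rho,\ G\,\rangle.\tag{3}$$
Here $K\subseteq\{1,\dots,l\}$, $\rho$ is a label, and $G$ is a conjunction of at most $l$ members of $\mathcal F_k$ or their negations. We put $Z'_j=Z_j$ for $j\in K$, and $Z'_j=Z_j\setminus\langle\top,\rho,G\rangle$ otherwise. The latter set is obtained by conjoining $\neg G$ to the targets of the $\rho$-boxes of $Z_j$, so it needs no additional boxes.

If $y$ lies in (3), then $y\notin Z'_j$ for $j\notin K$. The replacement argument for (2) then gives (α).

Conversely, let $z_1,\dots,z_l$ witness (α). Let $\rho$ be the label of $y$, and let $K=\{j:y\in Z_j\}$. Consider $j\notin K$ such that $z_j$ has label $\rho$. The edges $z_j\in Z_j$ and $y\notin Z_j$ have the same source and label. So some member of $\mathcal F_k$, or its negation, holds at the target of $y$ and fails at the target of $z_j$. Let $G$ be the conjunction of these concepts, one for each such $j$. Then $y,z_1,\dots,z_l$ witness that $y$ lies in (3). This proves the claim.

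Let $N_k$ bound the number of boxes in each $[e]_k$. Let $L_k$ bound the length of the concepts in these boxes and in $\mathcal F_k$. By (3), condition (α) needs only $2^{\mathrm{poly}(n)}$ boxes, independently of $N_k$. Condition (β) needs $2^{O(n)}N_k$ boxes. Together with the formula for Dist, this gives
$$N_{k+1}\le 2^{\mathrm{poly}(n)}N_k,\qquad L_{k+1}\le 2^{\mathrm{poly}(n)}N_k^{O(n)}L_k.$$
Hence $N_n$, $L_n$ and the length of the concept for $I_1$ are all at most $2^{\mathrm{poly}(n)}$.

The relations $\sim_k$ are computed by trying all lists of at most $2n$ arcs. Every other step is an explicit enumeration within the same bound. ∎

## 6. Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* By Lemmas 4 and 5, in the graph of every model of $\mathcal O$,
$$C\subseteq E_1\subseteq I_1\subseteq\neg E_2\subseteq D.$$
Lemma 6 defines $I_1$ using only names common to both sides. Given $\pi$, the parameter $n$ is polynomial in $\|\pi\|$, and $\mathcal H$ is computed by reachability in the RBox.

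It remains to translate each restriction ${\geq}k\,\rho.F$ back into description logic. Let $\beta$ be the block containing $\rho$.

* If $\beta$ has no counted role, then $\rho=\{r\}$ and its edges have infinitely many copies. The restriction means $\exists r.F$.
* Otherwise all roles in $\beta$ are simple. The restriction is the RIQb number restriction on $\bigcap\rho\setminus\bigcup(\beta\setminus\rho)$.

This proves parts 1 and 2.

If no counted role has a strict subrole, then all roles in a block coincide in every model of $\mathcal O$. In the second case the restriction then means ${\geq}k\,s.F$, for any $s\in\beta$, if $\rho=\beta$. It means $\bot$ if $\rho\ne\beta$. This proves part 3. ∎

*Proof of Corollary 3.* Suppose $C$ is implicitly definable from $\Theta$ under $\mathcal O$. Replace the names outside $\Theta$ by fresh copies to obtain $\mathcal O'$ and $C'$. Then $\mathcal O\cup\mathcal O'\models C\sqsubseteq C'$, and any interpolant $I$ has its names in $\Theta$.

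In a model of $\mathcal O$, interpret each copy like its original. This gives $C\subseteq I\subseteq C'=C$, so $I$ is an explicit definition. The corollary now follows from Theorems 1 and 2. ∎
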